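\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bmo}{{\rm bmo}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\av}{{\rm av}}

\begin{document}

\title{Interpolation of semi-group BMO-spaces without Markov dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

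\begin{abstract}
We prove that the space $\bmo$ of every GNS-symmetric Markov semi-group on a $\sigma$-finite von Neumann algebra interpolates with $L_p$, and we find the optimal order of the constant. This removes the dilation hypotheses from theorems of Junge--Mei and Caspers. Counterexamples show that neither modularity nor symmetry can be dropped. For the mean oscillation and Poisson versions of BMO we prove interpolation for all Markov semi-groups.
\end{abstract}

\maketitle

\section{Introduction}

A function on $\mathbb{R}^n$ lies in BMO if its mean square deviation from its average over a cube is bounded uniformly over all cubes. By a theorem of Fefferman and Stein \cite{FS} this space can replace $L_\infty$ in complex interpolation, which is how end-point estimates for multipliers become $L_p$-bounds. If averages over cubes are replaced by a Markov semi-group $\cS=(\Phi_t)_{t\geq0}$, as in \cite{Var}, one finds two semi-norms that make sense on any von Neumann algebra $\cM$:
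\begin{equation}\label{Eqn=Norms}
\begin{split}
\Vert x\Vert_{\bmo^c_\cS}&=\sup_{t\geq0}\Vert\Phi_t(|x|^2)-|\Phi_t(x)|^2\Vert^{\frac12},\\
\Vert x\Vert_{\BMO^c_\cS}&=\sup_{t\geq0}\Vert\Phi_t(|x-\Phi_t(x)|^2)\Vert^{\frac12}.
\end{split}
\end{equation}

Junge and Mei \cite[Theorem 5.2]{JM} proved interpolation for the resulting spaces when $\cS$ is symmetric for a trace and has a Markov dilation. The dilation gives access to the martingale theorems of \cite{Musat}, \cite{JMu}. Caspers \cite[Theorem 3.15]{Cas} passed to arbitrary faithful normal states $\varphi$. He showed that
\[
[\bmo^\circ_\cS(\cM),L_p^\circ(\cM)]_{1/q}\approx_{pq}L_{pq}^\circ(\cM)
\]
if $\cS$ is $\varphi$-modular, is KMS-symmetric, and has a reversed Markov dilation with a.u.\ continuous path. In \cite[Theorem 4.5]{Cas} he treated $\BMO_\cS$ and the spaces of the subordinated Poisson semi-group $\cP$, assuming modularity, symmetry and a standard dilation. Caspers and Vos \cite{CV} extended the result for $\BMO_\cS$ to a larger space of $L_2$-elements, under the same kind of hypotheses. Recent applications such as \cite{XZ}, \cite{Mei} still have to supply a dilation. For symmetric semi-groups on finite von Neumann algebras, dilations are the subject of \cite{Dab} and of the unpublished work \cite{JRS}. Without symmetry they need not exist \cite{HM}.

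\vspace{0.3cm}

We determine which of these hypotheses are needed. Our main result, Theorem \ref{Thm=Main}, says that for every $\varphi$-modular KMS-symmetric Markov semi-group and all $1\leq p<\infty$, $1<q<\infty$, the space $X=\bmo_\cS^\circ$ satisfies $[X,L_p^\circ]_{1/q}=L_{pq}^\circ$ with
\begin{equation}\label{Eqn=Main}
\tfrac12\Vert x\Vert_{[X,L_p^\circ]_{1/q}}\leq\Vert x\Vert_{pq}\leq C(pq)^{1-\frac1q}\Vert x\Vert_{[X,L_p^\circ]_{1/q}}.
\end{equation}
No dilation is assumed. The order $(pq)^{1-1/q}$ improves on $pq$ and is optimal jointly in $p$ and $q$ (Proposition \ref{Prop=Optimal}). Both remaining hypotheses are needed: by Theorem \ref{Thm=Counter} the equality of spaces fails, for all $p$ and $q$, for a KMS-symmetric semi-group that is not modular, and for a non-symmetric semi-group on a probability space.

For $X=\BMO_\cS^\circ$, $\BMO_\cP^\circ$ and $\bmo_\cP^\circ$ no hypothesis is needed at all. Theorem \ref{Thm=General} gives $[X,L_p^\circ]_{1/q}=L_{pq}^\circ$ for every Markov semi-group, with constant $C(pq)^{3/2}$. For modular semi-groups, symmetric or not, we again get the optimal bound \eqref{Eqn=Main} (Theorem \ref{Thm=Modular}). We do not know the optimal constant in the non-modular case.

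Section \ref{Sect=Obstacle} replaces stopping times by an obstacle problem for a fractional power of the generator. Such problems were recently used by Ouyang, Spector and Stockdale \cite{OSS} for the Riesz transform; we use an operator-valued parabolic version. Section \ref{Sect=Modular} treats modular semi-groups and Section \ref{Sect=General} arbitrary ones. The examples are in Section \ref{Sect=Examples}.

\section{Preliminaries and notation}

Throughout, $C$ is an absolute constant that may change from line to line, and $\cM$ is a von Neumann algebra with faithful normal state $\varphi$. Our estimates are homogeneous in $\varphi$, so we also use them for faithful normal positive functionals.

\subsection{$L_p$-spaces}
We use Haagerup's spaces $L_p=L_p(\cM)$, see \cite{HJX}, and write $D\in L_1$ for the density of $\varphi$. For $x,h\in\cM$ put
\[
\Vert x\Vert_p=\Vert D^{\frac1{2p}}xD^{\frac1{2p}}\Vert_{L_p},\qquad\Vert x\Vert_c=\varphi(x^*x)^{\frac12},\qquad[x,h]=\tr(D^{\frac12}xD^{\frac12}h).
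\]
With these symmetric embeddings the $L_p$-spaces form a complex interpolation scale \cite{Kos}. The pairing $[\cdot,\cdot]$ is positive on positive elements, $[1,h]=\varphi(h)$, and $\overline{[x,h]}=[x^*,h^*]$. The norm $\Vert\cdot\Vert_c$ is its own dual norm for this pairing, and by Cauchy--Schwarz
\begin{equation}\label{Eqn=CS}
|[x,ab]|\leq[x^*x,aa^*]^{\frac12}\Vert b\Vert_c.
\end{equation}

Let $\eta(t)=t/(1+t)$. This function is operator monotone and operator concave on $[0,\infty)$, so $K(\eta(U))\leq\eta(K(U))$ for $U\geq0$ and $K$ completely positive and subunital. For $0\leq\alpha\leq U$ the Neumann series gives
\begin{equation}\label{Eqn=Eta}
\eta(U)\geq\eta(U-\alpha)+(1+U)^{-1}\alpha(1+U)^{-1}.
\end{equation}

\subsection{Semi-groups}
A Markov semi-group $\cS=(\Phi_t)_{t\geq0}$ is a point-$\sigma$-weakly continuous semi-group of normal ucp maps preserving $\varphi$. Each $\Phi_t$ is contractive for $\Vert\cdot\Vert_p$ and $\Vert\cdot\Vert_c$. The relation $[\Phi_tx,h]=[x,\Phi_t^\dagger h]$ defines a second Markov semi-group \cite{AC}. We call $\cS$ {\it KMS-symmetric} if $\Phi_t^\dagger=\Phi_t$, and {\it modular} if it commutes with the modular group $\sigma^\varphi$. The two together are equivalent to {\it GNS-symmetry}, that is $\varphi(\Phi_t(x)y)=\varphi(x\Phi_t(y))$.

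The ergodic means of $\cS$ converge pointwise in $\Vert\cdot\Vert_c$ to the $\varphi$-preserving conditional expectation $E$ onto the fixed points \cite{KN}. Let $\cM^\circ=\ker E$ and let $L_p^\circ$ be its closure in $L_p$. For KMS-symmetric $\cS$ these are the spaces of \cite{Cas}. The Poisson semi-group $\cP$ is given by $P_t=\frac{t}{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}s^{-3/2}\Phi_s\,ds$. It has the same fixed points as $\cS$, and it is modular if $\cS$ is.

\subsection{BMO-spaces and interpolation structure}
Put $\Vert x\Vert_{\bmo_\cS}=\max(\Vert x\Vert_{\bmo^c_\cS},\Vert x^*\Vert_{\bmo^c_\cS})$, and similarly for $\BMO_\cS$. As in \cite{Cas}, $\bmo^\circ_\cS$ and $\BMO^\circ_\cS$ are the completions of $\cM^\circ$.

For $x\in\cM^\circ$, averaging $\Vert x-\Phi_tx\Vert_c\leq\Vert x\Vert_{\BMO_\cS}$ over $t$ gives $\Vert x\Vert_c\leq\Vert x\Vert_{\BMO_\cS}$. Also $\Vert x\Vert_c\leq\Vert x\Vert_{\bmo_\cS}$ whenever $\Vert\Phi_tx\Vert_c\to0$, which is automatic for GNS-symmetric $\cS$. The semi-norms \eqref{Eqn=Norms} are lower semi-continuous for $\Vert\cdot\Vert_c$, because $\Vert a\Vert=\sup\{[a,h]:h\geq0,\varphi(h)\leq1\}$ for $a\geq0$. So in these cases the completions embed injectively in $L_1$.

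Write $\Var_\Phi(x)=\Phi(|x|^2)-|\Phi(x)|^2$. Since $\Var_{\Phi_t}(\Phi_sx)\leq\Var_{\Phi_{t+s}}(x)$, each $\Phi_s$ is contractive for $\bmo_\cS$. We also recall a comparison from \cite{JM}. The map $2P_t-P_{2t}$ is ucp and $P_t$ is the average of it and $P_{2t}$, so $|P_tx-P_{2t}x|^2\leq\Var_{P_t}(x)$. As $P_t|x-P_tx|^2=\Var_{P_t}(x-P_tx)+|P_tx-P_{2t}x|^2$, we get
\begin{equation}\label{Eqn=Poisson}
\Vert x\Vert_{\BMO_\cP}\leq3\Vert x\Vert_{\bmo_\cP}.
\end{equation}

Let $X$ be one of these spaces. From now on $r=pq$ and $\theta=1/q=p/r$. Let $\cF$ be the set of finite sums $F=\sum f_jx_j$, where $x_j\in\cM^\circ$ and $f_j$ is bounded and continuous on $0\leq\Re z\leq1$ and analytic in the interior. Put $|F|_X=\sup_u\Vert F(iu)\Vert_X$ and $|F|_p=\sup_u\Vert F(1+iu)\Vert_p$. Let $\kappa_X(p,r)$ be the least constant with
\[
\Vert F(\theta)\Vert_r\leq\kappa_X(p,r)\,|F|_X^{1-\theta}|F|_p^\theta,\qquad F\in\cF.
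\]
Multiplying $F$ by $e^{c(z-\theta)}$ shows that it suffices to test $|F|_X,|F|_p\leq1$. At the cost of a factor $2$ it suffices to test {\it real} $F$, meaning $F(\bar z)=F(z)^*$.

\begin{lem}\label{Lem=Reduction}
Let $\gamma\in\{1,\frac32\}$ and suppose that $\kappa_X(2,r)\leq Cr^\gamma$ for $r\geq4$. Then for all $1\leq p<r<\infty$ we have $\kappa_X(p,r)\leq Cr^\gamma$ and $[X,L_p^\circ]_\theta=L_r^\circ$, with
\[
\tfrac12\Vert x\Vert_{[X,L_p^\circ]_\theta}\leq\Vert x\Vert_r\leq\kappa_X(p,r)\Vert x\Vert_{[X,L_p^\circ]_\theta}.
\]
\end{lem}
\begin{proof}
The left inequality follows by interpolating $1-E$, which has norm at most $2$ from $\cM$ to $X$ and from $L_p$ to $L_p^\circ$. Constant functions $F$ show that $X\subseteq L_p^\circ$ for all finite $p$. So $\cM^\circ$ is dense in $X\cap L_p^\circ=X$, and the right inequality follows from \cite[Lemma 4.2.3]{BL}.

It remains to bound $\kappa_X(p,r)$. For $p=2$ and $r<4$, interpolate between $L_4$ and $L_2$ on $\frac12\leq\Re z\leq1$. For $p>2$, the left inequality and reiteration \cite[Theorem 4.6.1]{BL} give $\kappa_X(p,r)\leq2\kappa_X(2,r)$. For $p<2$ we use the argument of Wolff \cite{Wolff}. Let $|F|_X,|F|_p\leq1$ and $m_s=\sup_{\Re z=p/s}\Vert F(z)\Vert_s<\infty$. The strip $0\leq\Re z\leq p/2$ gives $m_r\leq\kappa_X(2,r)m_2^{2/r}$ for $r>2$. The strip $p/4\leq\Re z\leq1$ gives $m_s\leq\max(m_4,1)$ for $p<s\leq4$. Hence $m_2\leq C$, and the bound follows.
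\end{proof}

\section{Semi-group BMO and an obstacle problem}\label{Sect=Obstacle}

In this section $\cS$ is an arbitrary Markov semi-group.

\subsection{Resolvents}
For integers $j\leq k$ define
\[
R_k=\int_0^\infty e^{-t}\Phi_{2^kt}\,dt,\qquad K_{j,k}=2^{j-k}\id+(1-2^{j-k})R_k,\qquad K_k=K_{k,k+1}.
\]
These maps are ucp and preserve $\varphi$. Put $\Delta_k=R_k-R_{k+1}$, $\Lambda_k=(9-2\Delta_k)\Delta_k$ and $\omega(t)=3t^2-2t^3$. Writing $R_k=(1+2^kA)^{-1}$ one checks the following identities of rational functions, for $j<k$:
\begin{gather}
R_k=K_{j,k}R_j,\quad K_{j,k}=K_j\cdots K_{k-1},\quad R_k(1-R_j)=2^{j-k}R_j(1-R_k),\label{Eqn=Res1}\\
\Delta_jR_k=\frac{2^{j-k}}{1-2^{j-k}}R_{j+1}(R_j-R_k),\qquad\Lambda_k\Delta_k=\omega(R_k)-\omega(R_{k+1}).\label{Eqn=Res2}
\end{gather}
We order maps by positivity. The first identity gives $R_k\leq2R_{k+1}$, and $R_{k+1}R_j\leq2R_{k+1}$ for $j\leq k$. Hence
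\begin{equation}\label{Eqn=Order}
R_k\leq2R_{k+1},\qquad R_jR_k\leq4R_{k+1}\quad(j\leq k).
\end{equation}
For $y\in\cM^\circ$, the element $\omega(R_n)y$ tends in $\Vert\cdot\Vert_c$ to $y$ as $n\to-\infty$ and to $0$ as $n\to\infty$. In particular
\begin{equation}\label{Eqn=Reproduce}
[\omega(R_n)y,h]=\sum_{k\geq n}[\Lambda_ky,\Delta_k^\dagger h].
\end{equation}
Rescaling time shifts the index $k$ and does not change the BMO-norms.

With $a=R_kg$ and $b=R_{k+1}a$ we have $R_{k+1}g=\frac12(a+b)$ and $\Delta_kg=\frac12(a-b)$. So the Kadison--Schwarz inequality gives
\begin{equation}\label{Eqn=Square}
|R_{k+1}g|^2+|\Delta_kg|^2\leq K_k|R_kg|^2.
\end{equation}
Applying $\varphi$, and then duality, we obtain
\begin{equation}\label{Eqn=LP}
\sum_k\Vert\Delta_kg\Vert_c^2\leq\Vert g\Vert_c^2,\qquad\Big\Vert\sum_k\Lambda_k^\dagger e_k\Big\Vert_c^2\leq C\sum_k\Vert e_k\Vert_c^2.
\end{equation}
All of this also holds for the dual semi-group.

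\subsection{A Carleson estimate}
A {\it potential} is a sequence $(V_k)_{k\geq0}$ in $\cM_+$ with $V_k\geq K_k^\dagger V_{k+1}$.

\begin{lem}\label{Lem=Carleson}
Let $\Vert y\Vert_{\BMO_\cS}\leq1$ and $f_k=\Lambda_ky$. Then $\Vert f_k\Vert\leq C$, and every potential $V$ satisfies $\sum_{k\geq0}[|f_k|^2,V_{k+1}]\leq C\varphi(V_0)$.
\end{lem}
\begin{proof}
Write $y_t=\Phi_ty$. For $s\leq t$ we have $|y_t-y_{t+s}|^2\leq\Phi_t|y-y_s|^2\leq1$. So $\Vert y_t-y_s\Vert\leq1+|\log_2(t/s)|$ for all $s,t>0$, and therefore
\[
\Vert y_t-R_ny\Vert\leq C+|\log_2(2^{-n}t)|,\qquad\Vert R_ky-R_ny\Vert\leq C|k-n|.
\]
Thus $\Vert\Delta_ky\Vert\leq C$ and $\Vert f_k\Vert\leq C$. Fix $n\geq1$ and put $g=y-R_ny$. From $\Phi_t|g|^2\leq2+2\Vert y_t-R_ny\Vert^2$ we get $R_n|g|^2\leq C$. Apply $K_{k+1,n}$ to \eqref{Eqn=Square} and telescope:
\[
\sum_{0\leq k<n}K_{k+1,n}|\Delta_kg|^2\leq K_{0,n}|R_0g|^2\leq R_n|g|^2\leq C.
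\]
By \eqref{Eqn=Res2}, $\Vert\Delta_kR_ny\Vert\leq C(n-k)2^{k-n}$ for $k<n$. So the last bound holds with $y$ in place of $g$. Now $|f_k|^2\leq CK_k|\Delta_ky|^2$ by \eqref{Eqn=Order}, and $K_{k,n}\leq2K_{k+1,n}$ for $k<n-1$. Using $\Vert f_{n-1}\Vert\leq C$ for the last term, we find $\sum_{0\leq k<n}K_{k+1,n}|f_k|^2\leq C$.

Fix $N$. Put $\beta_N=V_N$ and $\beta_n=V_n-K_n^\dagger V_{n+1}\geq0$ for $n<N$. Then $V_{k+1}=\sum_{k<n\leq N}K_{k+1,n}^\dagger\beta_n$ for $k<N$. Hence $\sum_{k<N}[|f_k|^2,V_{k+1}]\leq C\sum_{n=0}^N\varphi(\beta_n)=C\varphi(V_0)$.
\end{proof}

\subsection{The obstacle problem}
The next proposition spreads the mass of $h$ along the semi-group until its height is halved. We introduce a time variable, so that the problem becomes a Volterra equation.

\begin{prop}\label{Prop=Obstacle}
Let $0\leq h\leq1$. There are $0\leq\mu\leq\frac12$ with $\varphi(\mu)\leq\varphi(h)$, and a potential $W$ with $\varphi(W_0)\leq C\varphi(h)$, such that:
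\begin{enumerate}
\item $R_k^\dagger h\leq(1+\epsilon)R_k^\dagger\mu+C\epsilon^{-1}W_k$ for all $k\geq0$ and $0<\epsilon\leq1$;
\item if $\varphi$ is a trace, then $\sum_{k\geq0}|[\Lambda_ky,\Delta_k^\dagger(h-\mu)]|\leq C\varphi(h)\Vert y\Vert_{\BMO_\cS}$ for all $y=y^*$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1: The equation.} On norm continuous functions $v:[0,\infty)\to\cM$ define
\[
(\sR_kv)(s)=2^{-k}\int_0^se^{-2^{-k}t}\,\Phi_t^\dagger(v(s-t))\,dt.
\]
These maps are completely positive and subunital, and they satisfy the resolvent identity. So \eqref{Eqn=Res1}--\eqref{Eqn=Order} and \eqref{Eqn=Square} hold for them and for the associated maps $\sK_{j,k}$, $\sK_k$, $\mathsf{\Delta}_k$. Let $\lambda_j=(1-2^{-1/2})2^{-j/2}$ and $T=\sum_{j\geq0}\lambda_j\sR_j$. Consider
\[
z=h+Tv,\qquad v=z-\nu,\qquad\nu=z(1+2z)^{-1},
\]
where $h$ is seen as a constant function. The Volterra operator $T$ has a bounded kernel, and $z\mapsto z-z(1+2z)^{-1}$ is a norm Lipschitz map of $\cM_+$ into itself. So Picard iteration gives a continuous solution with $z,v\geq0$ and $0\leq\nu\leq\frac12$. The function $w=h-\nu$ is bounded and equals $\sum_j\lambda_j(1-\sR_j)v$.

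\vspace{0.3cm}
\noindent{\it Step 2: Domination.} Put $\alpha_k=\sum_{j\geq0}2^{-|j-k|}\lambda_j\sR_jv$. We claim that for $k\geq0$,
\begin{equation}\label{Eqn=Dom}
\sR_kw\leq C\alpha_k,\qquad\pm\mathsf{\Delta}_kw\leq C\alpha_{k+1}.
\end{equation}
For the first bound use $\sR_k(1-\sR_j)\leq2^{j-k}\sR_j$ if $j\leq k$, and $\sR_k(1-\sR_j)\leq\sR_k$ if $j>k$. For the second use the last identity of \eqref{Eqn=Res1} if $j\leq k$, and the first of \eqref{Eqn=Res2} if $j>k$. Together with \eqref{Eqn=Order} they give
\[
\pm\mathsf{\Delta}_k(1-\sR_j)\leq C\big(\min(1,2^{j-k})\sR_{k+2}+2^{-|j-k|}\sR_{j+1}\big).
\]
Since $\sum_j\lambda_j\min(1,2^{j-k})\leq C\lambda_k$, the claim follows.

Put $U_j=\sum_{k\geq j}\sK_{j,k}\alpha_k$, so that $U_j=\alpha_j+\sK_jU_{j+1}$. By \eqref{Eqn=Order},
\[
U_0\leq\sum_k(1+\sR_k)\alpha_k\leq3Tv+4\sum_{j,k}2^{-|j-k|}\lambda_j\sR_{\max(j,k)+1}v\leq CTv\leq Cz.
\]
Let $\sW_k=\eta(U_k)$ and $c_k=1-\sW_k$. Monotonicity and concavity of $\eta$, and \eqref{Eqn=Eta}, give
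\begin{equation}\label{Eqn=Super}
\sW_0\leq C\nu,\qquad\sW_k\geq c_k\alpha_kc_k+\sK_k\sW_{k+1}.
\end{equation}

\vspace{0.3cm}
\noindent{\it Step 3: Averaging.} For a bounded function $g$ let $\av(g)$ be the $\sigma$-weak limit of $\frac1n\int_0^ng$ along a fixed free ultrafilter. The norm of $\frac1n\int_0^n\sR_kg-R_k^\dagger(\frac1n\int_0^ng)$ is at most $2^k\Vert g\Vert_\infty/n$, so $\av\circ\sR_k=R_k^\dagger\circ\av$. Put $\mu=\av(\nu)$ and $W_k=\av(\sW_k)$. Since $\int_0^n\varphi(Tv)\leq\int_0^n\varphi(v)$, we have $\varphi(\mu)\leq\varphi(h)$. By \eqref{Eqn=Super}, $W$ is a potential with $\varphi(W_0)\leq C\varphi(h)$.

To prove (1), let $a=\sR_kh$ and $b=\sR_k\nu$, evaluated at a fixed time. Then $0\leq a,b\leq1$, and $a\leq b+CU_k$ by \eqref{Eqn=Dom}. Split a vector as $\xi=c_k\xi+\sW_k\xi$. Using $c_kU_kc_k\leq\sW_k$ we get
\[
\Vert a^{\frac12}\xi\Vert\leq\Vert b^{\frac12}c_k\xi\Vert+C\Vert U_k^{\frac12}c_k\xi\Vert+\Vert\sW_k\xi\Vert\leq\Vert b^{\frac12}\xi\Vert+C\Vert\sW_k^{\frac12}\xi\Vert.
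\]
So $a\leq(1+\epsilon)b+C\epsilon^{-1}\sW_k$. Now apply $\av$.

To prove (2), let $\Vert y\Vert_{\BMO_\cS}\leq1$, $f_k=\Lambda_ky$ and $d_k=\mathsf{\Delta}_kw$. The functional $\tau=\varphi\circ\av$ is a trace on the bounded functions and is invariant under each $\sR_k$. The $k$-th term in (2) is $|\tau(f_kd_k)|$. With $c=c_{k+1}$ and $\sW=\sW_{k+1}$ we have $d_k=cd_kc+\sW d_k+cd_k\sW$. By \eqref{Eqn=Dom} and Cauchy--Schwarz,
\[
|\tau(f_kd_k)|\leq C\Vert f_k\Vert\,\tau(c_{k+1}\alpha_{k+1}c_{k+1})+2[f_k^2,W_{k+1}]^{\frac12}\tau(d_k^2)^{\frac12}.
\]
By \eqref{Eqn=Super}, $\sum_k\tau(c_k\alpha_kc_k)\leq\varphi(W_0)$. By \eqref{Eqn=Square}, $\sum_k\tau(d_k^2)\leq\tau(w^2)\leq4\varphi(h)$. Lemma \ref{Lem=Carleson} finishes the proof.
\end{proof}

For a trace $\tau$ and self-adjoint $y$ put
\[
y^{**}(t)=t^{-1}\sup\{\tau(yh):0\leq h\leq1,\ \tau(h)\leq t\}.
\]
This is subadditive in $y$, and it is the mean over $[0,t]$ of the singular value function of the positive part $y_+$. The first corollary is a semi-group form of an inequality of Bennett, DeVore and Sharpley \cite{BDS}.

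\begin{cor}\label{Cor=BDS}
If $\varphi$ is a trace and $y=y^*\in\cM^\circ$, then $y^{**}(t)\leq y^{**}(2t)+C\Vert y\Vert_{\BMO_\cS}$ for all $t>0$.
\end{cor}
\begin{proof}
Let $y_n=\omega(R_n)y$. If $h$ is admissible for $t$, then $2\mu$ is admissible for $2t$. So \eqref{Eqn=Reproduce} and Proposition \ref{Prop=Obstacle}(2) give $y_0^{**}(t)\leq y_0^{**}(2t)+C\Vert y\Vert_{\BMO_\cS}$. After rescaling time the same holds for each $y_n$. Let $n\to-\infty$.
\end{proof}

\begin{cor}\label{Cor=Max}
For $0\leq h\leq1$ and $m\in\mathbb{N}_{\geq1}$ there is a potential $V$ with $\varphi(V_0)\leq Cm^2\varphi(h)$ and $R_k^\dagger h\leq3\cdot2^{-m}+V_k$ for all $k\geq0$.
\end{cor}
\begin{proof}
Let $h_0=h$. Apply Proposition \ref{Prop=Obstacle}(1) to $2^ih_i$ with $\epsilon=1/m$, and put $h_{i+1}=2^{-i}\mu$. Then $0\leq h_i\leq2^{-i}$, $\varphi(h_i)\leq\varphi(h)$ and $R_k^\dagger h_i\leq(1+\frac1m)R_k^\dagger h_{i+1}+V_k^{(i)}$, where $V^{(i)}$ is a potential with $\varphi(V_0^{(i)})\leq Cm\varphi(h)$. Take $V=3\sum_{i<m}V^{(i)}$.
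\end{proof}

\section{Interpolation for modular semi-groups}\label{Sect=Modular}

\subsection{The mean oscillation spaces}

\begin{thm}\label{Thm=Modular}
Let $\cS$ be a modular Markov semi-group and let $X$ be $\BMO_\cS^\circ$, $\BMO_\cP^\circ$ or $\bmo_\cP^\circ$. Then $\kappa_X(p,r)\leq Cr^{1-\theta}$ for all $1\leq p<r<\infty$. Consequently $[X,L_p^\circ]_{1/q}=L_{pq}^\circ$ and \eqref{Eqn=Main} holds.
\end{thm}
\begin{proof}
By \eqref{Eqn=Poisson} it suffices to treat $X=\BMO_\cS^\circ$. We may take $p\geq2$: for $p<2$ we have $r\leq Cr^{1-\theta}$, and Lemma \ref{Lem=Reduction} applies.

Let $\cR=\cM\rtimes_{\sigma^\varphi}\mathbb{R}$, with its canonical trace $\tau$. An element $Y\in L_p(\cM)$ is $\tau$-measurable with singular values $t^{-1/p}\Vert Y\Vert_{L_p}$ \cite[Lemma 4.8]{FK}. By modularity $\cS$ extends to a semi-group of normal ucp maps on $\cR$ that preserve the dual weight and are bimodular over the algebra generated by the $D^{iu}$ \cite[Theorem 4.1]{HJX}. The extension therefore preserves $\tau$. The projection $e_n=1_{[1/n,n]}(D)$ is fixed and has finite trace, so we obtain a Markov semi-group on the finite algebra $e_n\cR e_n$.

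Let $F\in\cF$ be real, and put
\[
G(z)=e_nD^{\frac z{2p}}F(z)D^{\frac z{2p}}e_n,\qquad Y=D^{\frac1{2r}}F(\theta)D^{\frac1{2r}}.
\]
Then $G$ is a bounded analytic function with values in $(e_n\cR e_n)^\circ$. By bimodularity the BMO-norm of $G(iu)$ is at most $|F|_X$. The singular values of $G(1+iu)$ are at most $t^{-1/p}|F|_p$. The Poisson formula for the strip therefore writes $e_nYe_n=G(\theta)=A+B$ with $A,B$ self-adjoint, $A\in(e_n\cR e_n)^\circ$, $\Vert A\Vert_{\BMO}\leq|F|_X$, and $(\pm B)^{**}(t)\leq2|F|_p$ for $t\geq1$. Apply Corollary \ref{Cor=BDS} to $A$ a total of $j=\lceil r\rceil$ times:
\[
(e_nYe_n)^{**}(1)\leq(e_nYe_n)^{**}(2^j)+Cj|F|_X+4|F|_p.
\]
We have $(e_nYe_n)^{**}\leq Y^{**}$. Since $Y\in L_1(\cR,\tau)+\cR$ and $e_n\uparrow1$, also $Y^{**}(1)\leq\liminf_n(e_nYe_n)^{**}(1)$. Finally $Y^{**}(t)=\frac r{r-1}t^{-1/r}\Vert Y_+\Vert_{L_r}$ and $2^{-j/r}\leq\frac12$. So $\Vert Y_+\Vert_{L_r}\leq C(r|F|_X+|F|_p)$, and the same holds for $-F$. Replace $F$ by $e^{c(z-\theta)}F$ and optimize over $c$ to get $\Vert F(\theta)\Vert_r\leq C(r|F|_X)^{1-\theta}|F|_p^\theta$.
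\end{proof}

Martingales are a special case. Let $\cN_0\subseteq\dots\subseteq\cN_n=\cN$ be von Neumann algebras with conditional expectations $\cE_k$ that preserve a faithful normal state. Let $\Vert y\Vert_*$ be the maximum over $k$ of $\Vert\Var_{\cE_k}(y)\Vert^{1/2}$, $\Vert\Var_{\cE_k}(y^*)\Vert^{1/2}$ and $\Vert\cE_ky-\cE_{k-1}y\Vert$.

\begin{lem}\label{Lem=Martingale}
The maps $\Theta_t=\cE_0+\sum_{k=1}^ne^{-2^kt}(\cE_k-\cE_{k-1})$ form a modular Markov semi-group with fixed points $\cN_0$, and $\Vert y\Vert_{\BMO_\Theta}\leq C\Vert y\Vert_*$.
\end{lem}
\begin{proof}
Let $\xi$ be a standard exponential random variable. Let $J$ be the largest $k\in\{1,\dots,n\}$ with $2^kt\leq\xi$, and $J=0$ if there is none. Then $\Theta_t=\mathbb{E}\,\cE_J$, which gives the first claim. An independent copy $(\xi',J')$ satisfies $|J-J'|\leq1+|\log_2(\xi/\xi')|$. Hence
\[
\Theta_t|y-\Theta_ty|^2\leq\mathbb{E}\,\cE_J|y-\cE_{J'}y|^2\leq\mathbb{E}(1+|J-J'|)^2\Vert y\Vert_*^2\leq C\Vert y\Vert_*^2.\qedhere
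\]
\end{proof}

\subsection{The space $\bmo_\cS$}
We approximate $\cS$ by a random walk with small free increments. The use of free noise for symmetric semi-groups goes back to \cite{JRS} and \cite{Dab}. We need only finitely many steps and no limiting process. For the next lemma see also \cite{Wirth}.

\begin{lem}\label{Lem=Semicircular}
Let $\Psi$ be a modular, GNS-symmetric, normal ucp map on $\cM$. There are $\cN=W^*(\cM,s_1,\dots,s_n)$ and a faithful normal state $\psi$ extending $\varphi$, with $\psi$-preserving conditional expectations $\cE_k$ onto $\cN_k=W^*(\cM,s_1,\dots,s_k)$, such that:
\begin{enumerate}
\item $s_k$ is self-adjoint, lies in the centralizer of $\psi$, and has $\Vert s_k\Vert\leq2$;
\item $\cE_0(s_k)=0$ and $\cE_0(s_kxs_k)=\Psi(x)$ for $x\in\cM$;
\item $\cE_{k-1}=\cE_0$ on $W^*(\cM,s_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(s_k)$ be Shlyakhtenko's $\cM$-valued semicircular system with covariance $\delta_{ij}\Psi$, acting on its Fock space \cite{Shl}. Let $\cE_0$ be the vacuum expectation and $\psi=\varphi\circ\cE_0$. The $s_k$ are self-adjoint, have norm at most $2$, are free over $\cM$, and satisfy (2). Their moments are given by
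\[
\cE_0(s_ky)=\sum\Psi(\cE_0y')\,\cE_0y'',\qquad\cE_0(ys_k)=\sum\cE_0y'\;\Psi(\cE_0y''),
\]
where $y$ is a word and the sums run over all ways of writing $y=y's_ky''$. GNS-symmetry now gives $\psi(s_ky)=\psi(ys_k)$. By modularity $\psi$ is invariant under the extension of $\sigma^\varphi$ that fixes each $s_k$. The KMS condition for this extension holds on the generators $s_k$ and on the analytic elements of $\cM$, hence on the algebra they generate. The Fock space is the GNS space of $\psi$. So $\psi$ is faithful on $\cN$ and has this modular group \cite[Section 5.3.1]{BR}. This proves (1). Takesaki's theorem gives the $\cE_k$, and freeness gives (3).
\end{proof}

\begin{thm}\label{Thm=Main}
Let $(\cM,\varphi)$ be a von Neumann algebra with faithful normal state, and let $\cS$ be a modular KMS-symmetric Markov semi-group. Then for all $1\leq p<\infty$ and $1<q<\infty$,
\[
[\bmo_\cS^\circ(\cM),L_p^\circ(\cM)]_{1/q}=L_{pq}^\circ(\cM),
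\]
and the norms satisfy \eqref{Eqn=Main}.
\end{thm}
\begin{proof}
Let $X=\bmo_\cS^\circ$ and $F\in\cF$ with $|F|_X,|F|_p\leq1$. By Lemma \ref{Lem=Reduction} it suffices to show that $\Vert F(\theta)\Vert_r\leq Cr^{1-\theta}$. Replacing $F$ by $\frac1s\int_0^s\Phi_tF\,dt$ does not increase $|F|_X$ or $|F|_p$, and $F(\theta)$ is recovered in $L_r$ as $s\to0$. So we may assume that $t\mapsto\Phi_t(x)$ is norm Lipschitz, uniformly for $x$ in the range of $F$.

Fix $t_0>0$. For small $\epsilon>0$ let $\delta=\epsilon^4$ and $n=\lfloor t_0\epsilon^{-5}\rfloor$. Below, $o(1)$ is a norm estimate as $\epsilon\to0$, uniform in $k\leq n$ and in $x$ in the range of $F$. Apply Lemma \ref{Lem=Semicircular} to $\Psi=\Phi_\epsilon$. Put $u_k=\exp(i\sqrt\delta s_k)$ and $T(x)=\cE_0(u_1xu_1^*)$. By Taylor expansion,
\[
\Vert T-(1-\delta)\id-\delta\Phi_\epsilon\Vert\leq C\delta^{3/2}.
\]
Hence $\Vert T^k-\mathbb{E}\,\Phi_{\xi_k}\Vert\leq Ct_0\epsilon$ for $k\leq n$, where $\xi_k/\epsilon$ is binomial with parameters $k$ and $\delta$. The variance of $\xi_k$ is at most $t_0\epsilon$, and $\mathbb{E}\,\xi_n\to t_0$. By the Lipschitz property,
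\begin{equation}\label{Eqn=Approx}
\Var_{T^k}(x)=\mathbb{E}\,\Var_{\Phi_{\xi_k}}(x)+o(1),\qquad T^n(x)=\Phi_{t_0}(x)+o(1).
\end{equation}

Let $v_k=u_1\cdots u_k$ and $\pi(x)=v_nxv_n^*$. As $v_n$ is in the centralizer of $\psi$, the map $\pi$ is isometric for each $\Vert\cdot\Vert_p$. Lemma \ref{Lem=Semicircular}(3) gives $\cE_k\pi(x)=v_kT^{n-k}(x)v_k^*$. So $\Var_{\cE_k}(\pi(x))=v_k\Var_{T^{n-k}}(x)v_k^*$, and the martingale differences of $\pi(x)$ have norm at most $C\sqrt\delta\Vert x\Vert$. By \eqref{Eqn=Approx}, the function $\widetilde F=(1-\cE_0)\pi(F)$ satisfies $\Vert\widetilde F(iu)\Vert_*\leq1+o(1)$. Also $|\widetilde F|_p\leq2$. Lemma \ref{Lem=Martingale} and Theorem \ref{Thm=Modular} now give
\[
\Vert F(\theta)\Vert_r\leq\Vert\widetilde F(\theta)\Vert_r+\Vert T^nF(\theta)\Vert_r\leq Cr^{1-\theta}+\Vert\Phi_{t_0}F(\theta)\Vert_r+o(1).
\]
Let $\epsilon\to0$ and then $t_0\to\infty$. The middle term tends to $0$, because $\cS$ is symmetric and $F(\theta)\in\cM^\circ$.
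\end{proof}

\section{Other BMO-spaces for arbitrary Markov semi-groups}\label{Sect=General}

Without modularity $\cS$ has no natural extension to the crossed product. We prove a substitute for Corollary \ref{Cor=BDS} and apply it to Hankel matrices over $\cM$.

\subsection{A non-tracial decomposition}
For $y\in\cM$ put
\[
\Vert y\Vert_\Sigma=\sup\{|[y,g]|:g\in\cM,\ \Vert g\Vert_c\Vert g^*\Vert_c\leq1\}.
\]

\begin{prop}\label{Prop=Log}
For $y=y^*\in\cM^\circ$, $0\leq h\leq1$ and every integer $m\geq2$,
\[
|[y,h]|\leq Cm^{\frac32}\varphi(h)\Vert y\Vert_{\BMO_\cS}+C2^{-m/5}\varphi(h)^{\frac12}\Vert y\Vert_\Sigma.
\]
\end{prop}
\begin{proof}
Put $f_k=\Lambda_ky$, $h_k=R_k^\dagger h$, $d_k=h_k-h_{k+1}$ and $\delta=3\cdot2^{-m}$. By \eqref{Eqn=Reproduce} and rescaling of time it suffices to bound $\sum_k[f_k,d_k]$ over $0\leq k<N$, uniformly in $N$. All sums over $k$ below have this range.

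\vspace{0.3cm}
\noindent{\it Step 1: Smooth cut-offs.} For $\lambda>0$ let $c=c_{k,\lambda}=\lambda(\lambda+h_{k+1})^{-1}$. We have $h_k=h_{k+1}+d_k$ and $R_{k+1}^\dagger h_k=h_{k+1}-d_k$. With $a=\lambda+h_{k+1}$, operator convexity of the inverse gives
\[
K_k^\dagger\big((\lambda+h_k)^{-1}\big)\geq\tfrac12(a+d_k)^{-1}+\tfrac12(a-d_k)^{-1}\geq a^{-1}+a^{-1}d_ka^{-1}d_ka^{-1}.
\]
Apply $\varphi$ and telescope, using $\lambda^{-1}-(\lambda+h_N)^{-1}\leq\lambda^{-2}h_N$. We get
\begin{equation}\label{Eqn=Cuc}
\sum_k\Vert c^{\frac12}d_kc\Vert_c^2\leq\lambda\varphi(h).
\end{equation}
This is an analogue of the $L_2$-estimate for Cuculescu's projections in \cite{Ran}. Since $\lambda\partial_\lambda c=c(1-c)$,
\[
d_k=d_k'+g_k+g_k^*,\quad\text{where}\quad d_k'=c_{k,\delta}d_kc_{k,\delta},\quad g_k=\int_\delta^\infty(1-c)c\,d_k\,c\,\frac{d\lambda}\lambda.
\]
By \eqref{Eqn=Cuc}, $\sum_k\Vert d_k'\Vert_c^2\leq\delta\varphi(h)$. Let $w(\lambda)=\max(\lambda,\lambda^{3/2})$. By functional calculus,
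\[
\int_\delta^\infty w(\lambda)(h_{k+1}+\delta)^{-1}(1-c)^2c\,\frac{d\lambda}\lambda\leq\sup_{0\leq t\leq1}\int_0^\infty\frac{w(\lambda)\,t}{(\lambda+t)^3}\,d\lambda\leq\frac52.
\]
So the operator Cauchy--Schwarz inequality and \eqref{Eqn=Cuc} give
\begin{equation}\label{Eqn=Fisher}
\sum_k\Vert(h_{k+1}+\delta)^{-\frac12}g_k\Vert_c^2\leq\frac52\,\varphi(h)\int_\delta^\infty\frac{d\lambda}{w(\lambda)}\leq Cm\varphi(h).
\end{equation}
In particular $\sum_k\Vert g_k\Vert_c^2\leq Cm\varphi(h)$. As $g_k^*=d_k-d_k'-g_k$, \eqref{Eqn=LP} gives $\sum_k\Vert g_k^*\Vert_c^2\leq Cm\varphi(h)$ as well.

\vspace{0.3cm}
\noindent{\it Step 2: The main term.} To the potential of Corollary \ref{Cor=Max} add the potential whose $j$-th term is $\sum_{k\geq j-1}K_{j,k+1}^\dagger(g_kg_k^*)$. The sum $V$ satisfies
\[
\varphi(V_0)\leq Cm^2\varphi(h),\qquad h_{k+1}\leq\delta+V_{k+1},\qquad V_{k+1}\geq g_kg_k^*+K_{k+1}^\dagger V_{k+2}.
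\]
Let $b_k=\eta(V_{k+1}/\delta)$ and $g_k'=(V_{k+1}+\delta)^{-1/2}g_k$. By \eqref{Eqn=Fisher}, $\sum_k\Vert g_k'\Vert_c^2\leq Cm\varphi(h)$. We have $b_kg_k=V_{k+1}(V_{k+1}+\delta)^{-1/2}g_k'$. So \eqref{Eqn=CS} and Lemma \ref{Lem=Carleson} give
\[
\sum_k|[f_k,b_kg_k]|\leq\sum_k[f_k^2,V_{k+1}]^{\frac12}\Vert g_k'\Vert_c\leq Cm^{\frac32}\varphi(h)\Vert y\Vert_{\BMO_\cS}.
\]

\vspace{0.3cm}
\noindent{\it Step 3: The remainder.} Let $e_k=(1-b_k)g_k+\frac12d_k'$, so that $[f_k,d_k]=2\Re[f_k,b_kg_k+e_k]$. Since $\Vert(1-b_k)g_k\Vert_c^2\leq\delta\Vert g_k'\Vert_c^2$, we have $\sum_k\Vert e_k\Vert_c^2\leq C\delta m\varphi(h)$. By \eqref{Eqn=Eta} and the monotonicity and concavity of $\eta$,
\[
b_k\geq\delta^{-1}(1-b_k)g_kg_k^*(1-b_k)+K_{k+1}^\dagger b_{k+1}.
\]
Hence $\sum_k\Vert g_k^*(1-b_k)\Vert_c^2\leq\delta\varphi(b_0)\leq\varphi(V_0)$, and $\sum_k\Vert e_k^*\Vert_c^2\leq Cm^2\varphi(h)$. By \eqref{Eqn=LP} the element $e=\sum_k\Lambda_k^\dagger e_k$ has $\Vert e\Vert_c\Vert e^*\Vert_c\leq C(\delta m^3)^{1/2}\varphi(h)$. Therefore
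\[
\Big|\sum_k[f_k,e_k]\Big|=|[y,e]|\leq C(\delta m^3)^{\frac14}\varphi(h)^{\frac12}\Vert y\Vert_\Sigma\leq C2^{-m/5}\varphi(h)^{\frac12}\Vert y\Vert_\Sigma.\qedhere
\]
\end{proof}

\subsection{Hankel matrices}
We express the complex method through weighted row and column norms. Representations of this kind go back to \cite{PW} and \cite{JungeOH}.

Let $I\subseteq\mathbb{Z}$ be finite. Equip $M_I(\cM)$ with the semi-group $\id\otimes\Phi_t$ and the functional $\widetilde\varphi(y)=\sum_{a\in I}e^{4a}\varphi(y_{aa})$. Its pairing is $[y,g]=\sum_{a,b}e^{2a+2b}[y_{ab},g_{ba}]$.

For a function $\psi$ on $\mathbb{R}$ put $\Vert\psi\Vert_\#=2\pi\sup_u\sum_{j\in\mathbb{Z}}|\psi(u+2\pi j)|$. By Parseval's identity the maps $\ell_2(\mathbb{Z})\to L_2(\mathbb{R})$ sending $\delta_a$ to $|\psi(u)|^{1/2}e^{\pm iau}$ have norm at most $\Vert\psi\Vert_\#^{1/2}$. So for every bounded weakly continuous operator-valued function $G$,
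\begin{equation}\label{Eqn=Hankel}
\Big\Vert\Big(\int\psi(u)e^{-i(a+b)u}G(u)\,du\Big)_{a,b\in\mathbb{Z}}\Big\Vert\leq\Vert\psi\Vert_\#\sup_u\Vert G(u)\Vert.
\end{equation}
The column $b=0$ gives a Bessel inequality, which also applies to Hilbert space valued $G$.

\begin{lem}\label{Lem=Split}
Let $0<\theta\leq\frac12$ and let $F\in\cF$ be real. The matrix $H=(e^{-(a+b)\theta}F(\theta))_{a,b\in I}$ can be written as $A+B$, with $A=A^*\in M_I(\cM)^\circ$ and
\[
\Vert A\Vert\leq C\theta^{-1}\sup_u\Vert F(iu)\Vert,\qquad\Vert A\Vert_{\BMO}\leq C\theta^{-1}|F|_{\BMO_\cS},\qquad\Vert B\Vert_\Sigma\leq C|F|_2.
\]
\end{lem}
\begin{proof}
Let $\chi(z)=e^{(z-\theta)^2}/(2\pi(z-\theta))$, $\psi_0(u)=-\chi(iu)$ and $\psi_1(u)=\chi(1+iu)$. Then $\Vert\psi_0\Vert_\#\leq C/\theta$ and $\Vert\psi_1\Vert_\#\leq C$. Cauchy's formula gives $e^{-l\theta}F(\theta)=\alpha_l+\beta_l$, where
\[
\alpha_l=\int\psi_0(u)e^{-ilu}F(iu)\,du,\qquad\beta_l=e^{-l}\int\psi_1(u)e^{-ilu}F(1+iu)\,du.
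\]
Take $A=(\alpha_{a+b})$ and $B=(\beta_{a+b})$. As $F$ is real, $A$ is self-adjoint. Let $\Phi_t=v_t^*\pi_t(\cdot)v_t$ be a Stinespring dilation. At every matrix level the column BMO-norm is the supremum over $t$ of the norms of the linear expressions $\pi_t(x-\Phi_tx)v_t$. So \eqref{Eqn=Hankel} gives both bounds on $A$. It also gives $\sum_le^{2l}\Vert\beta_l\Vert_2^2\leq C|F|_2^2$.

For $g\in M_I(\cM)$ put $\gamma_{ba}=e^{a+b}D^{1/4}g_{ba}D^{1/4}\in L_2$, and let $\nabla$ be the modular operator of $\varphi$. Then
\[
\Vert g\Vert_c^2=\sum_{a,b}e^{2(a-b)}\Vert\nabla^{-\frac14}\gamma_{ba}\Vert^2,\qquad\Vert g^*\Vert_c^2=\sum_{a,b}e^{2(b-a)}\Vert\nabla^{\frac14}\gamma_{ba}\Vert^2.
\]
For $t>0$ the operators $Q_j=te^{2j}\nabla^{-1/2}+t^{-1}e^{-2j}\nabla^{1/2}$ satisfy $\sum_{j\in\mathbb{Z}}Q_j^{-1}\leq C$. Hence
\[
\sum_l\Big\Vert\sum_{a+b=l}\gamma_{ba}\Big\Vert^2\leq C\sum_{a,b}\Vert Q_{a-b}^{\frac12}\gamma_{ba}\Vert^2=C(t\Vert g\Vert_c^2+t^{-1}\Vert g^*\Vert_c^2).
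\]
Now $[B,g]=\sum_le^l\,\tr\big(D^{1/4}\beta_lD^{1/4}\sum_{a+b=l}\gamma_{ba}\big)$. Apply Cauchy--Schwarz and optimize over $t$.
\end{proof}

\begin{lem}\label{Lem=Test}
Let $r\geq4$, $\theta=2/r$ and $n=\lceil r\rceil$, and let $\rho\in L_1$ be the density of a faithful state. There are $h_I\in M_I(\cM)$ with $0\leq h_I\leq C$ and $\widetilde\varphi(h_I)\leq Cr$, such that for all $x\in\cM$,
\[
\lim_{I\uparrow\mathbb{Z}}\,[(e^{-(a+b)\theta}x)_{a,b\in I},h_I]=n^2\,\tr\big(D^{\frac1{2r}}xD^{\frac1{2r}}\rho^{1-\frac1r}\big).
\]
\end{lem}
\begin{proof}
Define a self-adjoint operator $Q$ on $L_2$ by $e^{iuQ}\xi=D^{-iu/4}\xi\rho^{iu/4}$. Then $e^{-sQ}\rho^{1/2}=D^{s/4}\rho^{1/2-s/4}$ for $0\leq s\leq2$. Fix a smooth $\chi_0\geq0$, supported in $[-1,1]$, with $\sum_{a\in\mathbb{Z}}\chi_0(t-a)=1$. Put $\chi(t)=e^{-\theta t}\sum_{j=0}^{n-1}\chi_0(t+j)$. Then
\[
\sum_a\chi(t-a)^2\leq Cr,\qquad\sum_ae^{-\theta a}\chi(t-a)=ne^{-\theta t}.
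\]
The function $e^{2t}\chi(t)$ and its second derivative have $L_1$-norm at most $C$. So $e^{2t}\chi(t)=\int\psi(u)e^{iut}du$ with $\Vert\psi\Vert_\#\leq C$. Using Connes' cocycle, define
\[
k_a=\int\psi(u)e^{-iau}D^{-iu/4}\rho^{iu/4}\,du\in\cM,\qquad h_I=(k_ak_b^*)_{a,b\in I}.
\]
By \eqref{Eqn=Hankel}, $\Vert h_I\Vert=\Vert\sum_{a\in I}k_a^*k_a\Vert\leq C$. Moreover
\[
D^{\frac12}k_a=e^{2(Q-a)}\chi(Q-a)D^{\frac12}=e^{-2a}\chi(Q-a)\rho^{\frac12}.
\]
Thus $\widetilde\varphi(h_I)=\sum_{a\in I}\Vert\chi(Q-a)\rho^{1/2}\Vert^2\leq Cr$. The pairing in the statement equals $\tr(\xi_I^*x\xi_I)$, where $\xi_I=\sum_{a\in I}e^{-\theta a}\chi(Q-a)\rho^{1/2}$. By dominated convergence $\xi_I$ tends in $L_2$ to $ne^{-\theta Q}\rho^{1/2}=nD^{1/2r}\rho^{1/2-1/2r}$.
\end{proof}

\begin{thm}\label{Thm=General}
Let $\cS$ be any Markov semi-group on $(\cM,\varphi)$, and let $X$ be $\BMO_\cS^\circ$, $\BMO_\cP^\circ$ or $\bmo_\cP^\circ$. Then for all $1\leq p<\infty$ and $1<q<\infty$ we have $[X,L_p^\circ]_{1/q}=L_{pq}^\circ$, with
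\[
\tfrac12\Vert x\Vert_{[X,L_p^\circ]_{1/q}}\leq\Vert x\Vert_{pq}\leq C(pq)^{\frac32}\Vert x\Vert_{[X,L_p^\circ]_{1/q}}.
\]
\end{thm}
\begin{proof}
By \eqref{Eqn=Poisson} and Lemma \ref{Lem=Reduction} we may take $X=\BMO_\cS^\circ$, $p=2$ and $r\geq4$. Let $F\in\cF$ be real with $|F|_X,|F|_2\leq1$. For $j\geq0$ apply Lemma \ref{Lem=Split} to $e^{jr(z-\theta)}F(z)$. This gives decompositions $H=A_j+B_j$ of one and the same matrix, with
\[
\Vert A_j\Vert\to0,\qquad\Vert A_j\Vert_{\BMO}\leq Cre^{-2j},\qquad\Vert B_j\Vert_\Sigma\leq Ce^{jr}.
\]
So $H=B_0+\sum_{j\geq0}y_j$, where $y_j=A_j-A_{j+1}=B_{j+1}-B_j$. Take $h_I$ from Lemma \ref{Lem=Test}. Apply Proposition \ref{Prop=Log} in $M_I(\cM)$ to $y_j$ and $h_I/C$, with $m=20(j+1)n$. Since $2^{-m/5}\leq e^{-2(j+1)r}$,
\[
|[y_j,h_I]|\leq C(j+1)^{\frac32}r^{\frac72}e^{-2j}+Cr^{\frac12}e^{-j}.
\]
Also $|[B_0,h_I]|\leq\Vert B_0\Vert_\Sigma\Vert h_I\Vert_c\leq Cr^{1/2}$. Hence $|[H,h_I]|\leq Cr^{7/2}$. Let $I\uparrow\mathbb{Z}$ and divide by $n^2$:
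\[
|\tr(D^{\frac1{2r}}F(\theta)D^{\frac1{2r}}\rho^{1-\frac1r})|\leq Cr^{\frac32}.
\]
As $F(\theta)$ is self-adjoint and $\rho$ is arbitrary, $\Vert F(\theta)\Vert_r\leq Cr^{3/2}$.
\end{proof}

\begin{rmk}
The constants are absolute, so Theorems \ref{Thm=Modular}, \ref{Thm=Main} and \ref{Thm=General} hold uniformly at all matrix levels.
\end{rmk}

\section{Examples}\label{Sect=Examples}

\begin{prop}\label{Prop=Optimal}
In Theorems \ref{Thm=Modular} and \ref{Thm=Main} the constant $C(pq)^{1-1/q}$ cannot be improved, except for the value of $C$.
\end{prop}
\begin{proof}
Consider the classical Poisson semi-group $(P_t)$ on the circle, and $f(z)=\log(1-sz)$ with $0<s<1$. As $f$ is analytic, $P_t(f^2)=(P_tf)^2$. So $\Var_{P_t}(\Re f)=\Var_{P_t}(\Im f)\leq\pi^2/4$. By \eqref{Eqn=Poisson} both BMO-norms of $\Re f$ are bounded uniformly in $s$. As $s\to1$, $\Vert\Re f\Vert_p$ tends to $\Vert\log|1-z|\Vert_p$, which lies between $p/C$ and $Cp$. The inequality $\Vert x\Vert_{[X,L_p^\circ]_\theta}\leq\Vert x\Vert_X^{1-\theta}\Vert x\Vert_p^\theta$ shows that the constant is at least $rp^{-\theta}/C\geq r^{1-\theta}/C$. Taking for $\cS$ the Poisson or the heat semi-group covers all four spaces.
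\end{proof}

The counterexample below is a renewal process: a particle is created at a small rate, drifts to the origin and is absorbed. A positive Hankel operator makes it KMS-symmetric. The drift is modelled on half-sided modular translations \cite{Bor}.

\begin{thm}\label{Thm=Counter}
There is a KMS-symmetric Markov semi-group $\cS$ for which $\Phi_t\to E$ pointwise strongly and
\[
[\bmo_\cS^\circ,L_p^\circ]_{1/q}\not\subseteq L_{pq}\qquad\text{for all }1\leq p<\infty,\ 1<q<\infty.
\]
There is also a Markov semi-group on a commutative von Neumann algebra, necessarily modular, with the same two properties.
\end{thm}
\begin{proof}
{\it Step 1: Construction.} On $L_2(\mathbb{R}_+)$ let $(S_tf)(s)=f(s+t)$. Let $g(s)=c\int_1^2e^{-\lambda s}d\lambda$ with $c>0$, and let $\Gamma$ be the operator with kernel $g(s+t)$. It is positive, injective and Hilbert--Schmidt, and $S_t\Gamma=\Gamma S_t^*$. Choose $c$ so that ${\rm Tr}(\Gamma^2)=1$. For $0<\epsilon<1$ let
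\[
\cM=\mathbb{C}\oplus B(L_2(\mathbb{R}_+)),\qquad\varphi(a,x)=a+\epsilon\,{\rm Tr}(\Gamma^2x).
\]
The maps $(a,x)\mapsto(a,S_t^*xS_t+a1_{[0,t]})$ form a semi-group of normal unital endomorphisms. Add to its generator the bounded normal map $(a,x)\mapsto(\epsilon\langle g,(x-a)g\rangle,0)$, which itself generates a ucp semi-group. By Trotter's formula the resulting semi-group $(\Phi_t)$ is ucp. By Duhamel's formula, for $y=(a,x)$,
\begin{equation}\label{Eqn=Renewal}
\Phi_t(y)=(a(t),x(t)),\qquad x(t)=S_t^*xS_t+a(t-\,\cdot\,)1_{[0,t]},
\end{equation}
where $a(0)=a$ and $a'(t)=\epsilon\langle g,(x(t)-a(t))g\rangle$.

\vspace{0.3cm}
\noindent{\it Step 2: Symmetry.} For $\lambda>0$ put
\[
\ell(a,x)=a+\epsilon\int_0^\infty e^{-\lambda t}\langle S_tg,xS_tg\rangle\,dt,\qquad\beta=\lambda+\epsilon\int_0^\infty(1-e^{-\lambda s})g(s)^2ds.
\]
Taking Laplace transforms in \eqref{Eqn=Renewal} gives $\int_0^\infty e^{-\lambda t}a(t)dt=\ell(y)/\beta$. If $M_\lambda$ is multiplication by $e^{-\lambda s}$, then $\Gamma M_\lambda\Gamma=\int_0^\infty e^{-\lambda t}|S_tg\rangle\langle S_tg|\,dt$. So for $y'=(a',x')$,
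\[
\int_0^\infty e^{-\lambda t}[\Phi_ty,y']\,dt=\frac{\ell(y)\ell(y')}\beta+\epsilon\int_0^\infty e^{-\lambda t}\,{\rm Tr}(S_t\Gamma\,x\,S_t\Gamma\,x')\,dt.
\]
This is symmetric in $y$ and $y'$. Hence $[\Phi_ty,y']=[y,\Phi_ty']$, so the semi-group preserves $\varphi$ and is KMS-symmetric. Since $S_t\to0$ strongly, \eqref{Eqn=Renewal} shows that the fixed points are the scalars. By symmetry $\Phi_ty\to Ey$ $\sigma$-weakly, so $a(t)\to Ey$. Then \eqref{Eqn=Renewal} gives strong convergence.

\vspace{0.3cm}
\noindent{\it Step 3: Failure of interpolation.} For the central projection $e=(0,1)$ we have $0\leq a(t)\leq\varphi(\Phi_te)=\epsilon$. By \eqref{Eqn=Renewal} the spectrum of $\Phi_t(e)$ lies in $[0,\epsilon]\cup\{1\}$, so $\Var_{\Phi_t}(e)\leq\epsilon$. The element $y=e-Ee$ therefore has $\Vert y\Vert_{\bmo_\cS}\leq\epsilon^{1/2}$. It also has $\frac12\epsilon^{1/p}\leq\Vert y\Vert_p\leq2\epsilon^{1/p}$ for every $p$. Hence
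\[
\Vert y\Vert_{[\bmo_\cS^\circ,L_p^\circ]_\theta}\leq\Vert y\Vert_{\bmo_\cS}^{1-\theta}\Vert y\Vert_p^\theta\leq4\epsilon^{\frac{1-\theta}2}\Vert y\Vert_r.
\]
This inequality is unchanged when $\varphi$ is multiplied by a constant. Take the direct sum over a sequence $\epsilon\to0$, with weights that make the total functional a state. The interpolation space then does not embed boundedly in $L_r$, so by the closed graph theorem it is not contained in $L_r$.

Finally, the commutative subalgebra $\mathbb{C}\oplus L_\infty(\mathbb{R}_+)$ is invariant by \eqref{Eqn=Renewal}. It contains $y$, whose $\bmo$- and $L_p$-norms are the same there. This gives the second example.
\end{proof}

\end{document}
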